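\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\title{Hall-Littlewood-PushTASEP and its phase transition:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ghosal showed that the height function of the Hall-Littlewood-PushTASEP with step
Bernoulli initial data has $F_{GUE}$, $F_{GOE}^2$ or Gaussian fluctuations, depending on the point
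of observation. We give a short and self-contained proof of this theorem in all three regimes, and
we correct two of its scaling constants. The exact formula behind the proof comes from exchanging
the clock rates of two neighboring sites. Its asymptotics require only single integrals over circles.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hall-Littlewood-PushTASEP (HL-PushTASEP, also called $t$-PushTASEP) is an exclusion process on
$\ZZ_{\ge0}$ whose particles make geometric jumps to the right and activate the particles they hit.
The main fluctuation theorem of Ghosal \cite[Theorem 2.4]{Gho17} says that, from step Bernoulli
initial data, its height function undergoes the phase transition of Baik, Ben Arous and P\'ech\'e
\cite{BBP05}. The purpose of this paper is to prove that theorem by elementary means. The
convergence to the KPZ equation under weak scaling is a separate result of \cite{Gho17}, and we do
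not treat it.

The original proof follows the analysis of the stochastic six vertex model in \cite{BCG16}. It
passes through Bethe eigenfunctions, transition probabilities, symmetrization identities, nested
contour integrals and a Mellin--Barnes kernel. It ends with a steepest descent analysis along
implicitly defined curves.

A shorter route, already mentioned in \cite{Gho17}, is due to Borodin \cite{Bor18}; see also
\cite{BOl17}. He matched a $q$-Laplace transform of the six vertex height function with an
expectation over a Schur measure, and deduced that the height function fluctuates like the edge of
that measure. Aggarwal and Borodin \cite[Appendix B]{AB19} outlined how this yields the phase
transition for the six vertex model. The main difficulty in this route is the matching identity. In
\cite{Bor18} it rests on integral formulas from the theory of higher spin vertex models. It can
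also be reached through Hall--Littlewood processes \cite{BBW16}. The shortest earlier derivation we
know is that of Aggarwal, Borodin and Wheeler \cite[Appendix C]{ABW21}, on which Gorin and Nicoletti
\cite{GN23} based a self-contained proof of the $F_{GUE}$ limit for the six vertex model with step
initial data. There, an Izergin--Korepin type determinant in two families of spectral parameters is
verified with the Yang--Baxter equation and polynomial interpolation. To arrive at Ghosal's theorem
from it, one must still produce the Bernoulli initial data and pass to continuous time.

We keep Borodin's comparison with a Schur measure. Our main contribution is to derive the identity
directly from the forward equation of the particle system. Give each site its own clock rate. A
table of four lines shows what happens when two neighboring rates are exchanged
(Lemma~\ref{lem:exchange}). This reduces all the moments we need to one obvious probability, namely
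that the first $k$ sites are still occupied at time $t$. The Bernoulli initial data cost one line.
No vertex model, duality, eigenfunction or multiple contour integral is needed. In the asymptotics,
the inequality $1+x\le e^x$ on two circles replaces the study of level curves, and the same two
estimates serve all three regimes. Apart from textbook facts, we quote only the formulas for the
limit distributions.

Several ingredients have precedents. Lemma~\ref{lem:exchange} is a continuous time form of the
Yang--Baxter symmetry. Interchangeability of rates goes back to Weber \cite{Web79} for queues. It
was proved for the ordinary PushTASEP in \cite{AM23}, and for the stationary $t$-PushTASEP on a ring
in \cite{AMW24}. Our recursion \eqref{eq:recursion} is the action of a Demazure--Lusztig operator,
and such operators are used to compute observables of colored vertex models in \cite{BW18,BK20}.
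Finding one extreme coefficient and getting the others by symmetry is a standard device in the
theory of Macdonald operators \cite{Mac03}. Finally, Section~\ref{sec:fredholm} rederives the case
we need of Okounkov's kernel for Schur measures \cite{Oko01}, by the method of \cite{TW98} and in
the form of \cite{BOk00}.

\subsection*{Outline}
Section~\ref{sec:model} states the results and explains the two corrected constants.
Section~\ref{sec:exact} compares the distribution of the height function with a determinant.
Section~\ref{sec:asymptotics} finds the limit of this determinant in each regime.
Appendix~\ref{app} contains a routine convergence lemma.

\section{Model and main results}\label{sec:model}

\subsection{HL-PushTASEP on \texorpdfstring{$\ZZ_{\ge0}$}{the half line}}

Fix $b\in(0,1)$, and let $\eta_j\in\{0,1\}$ be the occupation variable of the site $j\ge 0$. Every
site has a Poisson clock of rate $1$. When the clock of an occupied site rings, the site is vacated
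and a particle travels instantaneously to the right. It crosses every occupied site. At each empty
site it stops with probability $1-b$ and continues with probability $b$. This is the process of
\cite[Section 2.1]{Gho17}, because crossing a particle has the same effect on $\eta$ as taking its
place and activating it.

The restriction to $[n]:=\{0,\dots,n-1\}$, in which particles leaving $[n]$ are discarded, is a
finite Markov chain. These chains are consistent in $n$ and define the process on $\ZZ_{\ge0}$.

\begin{defn}
The \emph{height function} $N_x(t)$ counts the particles in $[0,x]$ at time $t$, and $x_k(t)$ is the
position of the $k$-th particle from the left. Under \emph{step Bernoulli initial data} with density
$\rho\in(0,1]$, the $\eta_j$ are independent Bernoulli$(\rho)$ variables at time $0$. We write
$\alpha=(1-\rho)/\rho$.
\end{defn}

\subsection{Main Results}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Let
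$K_{\Ai}(\xi,\xi')=\int_0^\infty\Ai(\xi+r)\Ai(\xi'+r)\,dr$ be the Airy kernel. We use the
Tracy--Widom distributions in the forms
\begin{align}
F_{GUE}(s)&=\det(I-K_{\Ai})_{(s,\infty)},\label{eq:GUE}\\
F_{GOE}^2(s)&=\det(I-K_1)_{(s,\infty)},\quad
K_1(\xi,\xi')=K_{\Ai}(\xi,\xi')+\Ai(\xi)\Big(1-\int_{\xi'}^\infty\Ai\Big),\label{eq:GOE}
\end{align}
where the determinants are the Fredholm series \eqref{eq:series}. The first formula is from
\cite{TW94}. The second is due to Forrester; see \cite[(3)--(4)]{FS05}.

\begin{thm}\label{thm:main}
Start HL-PushTASEP from step Bernoulli initial data with density $\rho\in(0,1]$. Fix
$\nu>(1-b)^{-1}$ and put $\rho_\nu=1-(\nu(1-b))^{-1/2}$. Let
\[
m_\nu=\frac{(\sqrt{\nu(1-b)}-1)^2}{1-b},\qquad
\sigma_\nu=\frac{(\sqrt{\nu(1-b)}-1)^{2/3}}{(1-b)^{1/2}\nu^{1/6}},
\]
and, when $\rho<\rho_\nu$,
\[
\tilde m_\nu=\frac{\nu}{1+\alpha}-\frac1{\alpha(1-b)},\qquad
\tilde\sigma_\nu=\sqrt{\frac{\nu(1-b)(1-\rho)^2-1}{\alpha(1-b)}}.
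\]
The following limits hold for every $s\in\RR$.
\begin{enumerate}
\item[(a)] If $\rho>\rho_\nu$, then
$\displaystyle\lim_{t\to\infty}\PP\Big(\frac{m_\nu t-N_{\nu t}(t)}{\sigma_\nu t^{1/3}}\le s\Big)=F_{GUE}(s)$.
\item[(b)] If $\rho=\rho_\nu$, then
$\displaystyle\lim_{t\to\infty}\PP\Big(\frac{m_\nu t-N_{\nu t}(t)}{\sigma_\nu t^{1/3}}\le s\Big)=F_{GOE}^2(s)$.
\item[(c)] If $\rho<\rho_\nu$, then
$\displaystyle\lim_{t\to\infty}\PP\Big(\frac{\tilde m_\nu t-N_{\nu t}(t)}{\tilde\sigma_\nu t^{1/2}}\le s\Big)=\Phi(s)$.
\end{enumerate}
\end{thm}

To treat the three cases together, write $F$ for the relevant limit distribution and set
\begin{equation}\label{eq:unified}
(m,\eps^{-1})=\begin{cases}(m_\nu,\ \sigma_\nu t^{1/3})&\text{in cases (a) and (b)},\\
(\tilde m_\nu,\ \tilde\sigma_\nu t^{1/2})&\text{in case (c)},\end{cases}
\qquad \kappa=\frac{\partial m}{\partial\nu}=\min(\rho,\rho_\nu).
\end{equation}
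The same proof gives the version for particle positions, \cite[Theorem 2.5]{Gho17}.

\begin{thm}\label{thm:positions}
In each of the three cases, $\PP\big(x_{\lfloor mt\rfloor}(t)\le\nu t+s/(\kappa\eps)\big)\to F(s)$
as $t\to\infty$.
\end{thm}

\subsection{KPZ Scaling Theory}

Two constants in Theorem~\ref{thm:main} differ from those printed in \cite{Gho17}. There,
$\sigma_\nu$ has an extra factor $b^{1/3}$, and $\tilde\sigma_\nu$ has $\alpha^2$ in place of
$\alpha$. Since the limit laws are nondegenerate, our proof shows that these corrections are
necessary. The following heuristic check agrees with them; it is not used in the proof.

The stationary current at density $r$ is $j(r)=r/((1-r)(1-b))$ \cite[Section 2.4]{Gho17}. KPZ
scaling theory predicts that the cube of the coefficient of $t^{1/3}$ is
\[
\tfrac12\,j''(r)\,r^2(1-r)^2=\frac{r^2}{(1-r)(1-b)}\qquad\text{at }r=\rho_\nu,
\]
and this equals our $\sigma_\nu^3$. (The value of $j''$ used in \cite{Gho17} carries a stray factor
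$b$.) In case (c), the fluctuations should be those of the initial number of particles to the left
of $(\nu-j'(\rho))t$, the foot of the characteristic. Indeed, our constant satisfies
$\tilde\sigma_\nu^2=\rho(1-\rho)(\nu-j'(\rho))$.

\section{Exchange Relation \& Laplace Transform}\label{sec:exact}

In this section $n\ge1$ is fixed, and $N=N_{n-1}(t)$ is the number of particles in $[n]$. We give
the site $j\in[n]$ a clock of rate $a_j>0$. Initially the sites are occupied independently, the site
$j$ with probability $1/(1+\alpha a_j)$. The model of Theorem~\ref{thm:main} is the case
$a_0=\dots=a_{n-1}=1$. We write $(z;b)_k=\prod_{0\le j<k}(1-zb^j)$ for $0\le k\le\infty$.

\subsection{Exchange Relation}

Fix two neighboring sites $i,i+1\in[n]$, which we call \emph{the pair}, and put $a=a_i$,
$a'=a_{i+1}$. For a configuration $\omega$ of the other sites, let $p_{00},p_{10},p_{01},p_{11}$ be
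the probabilities that at time $t$ the other sites are in the state $\omega$ and the pair is in the
indicated state.

\begin{lemma}\label{lem:exchange}
For every $\omega$ and $t$, the vector
\[
\pi=(\pi_0,\pi_1,\pi_2,\pi_*):=\big(p_{00},\ \ p_{10}+p_{01},\ \ p_{11},\ \ ba\,p_{10}+a'p_{01}\big)
\]
is a symmetric function of $a$ and $a'$.
\end{lemma}

\begin{proof}
Group the terms of the forward equation by what happens in the pair. Each group is the tensor
product of a matrix acting on $\omega$, which does not involve $a$ or $a'$, and a linear map acting
on $p=(p_{00},p_{10},p_{01},p_{11})$. This map is the identity for the moves that do not touch the
pair, and for the loss terms of the clocks outside the pair. The remaining groups are:
\begin{enumerate}
\item[(1)] a particle arrives from the left and stops in the pair;
\item[(2)] a particle arrives from the left and crosses the pair;
\item[(3)] a clock of the pair rings and a particle leaves the pair;
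\item[(4)] the move $10\to01$, together with the loss terms of the two clocks of the pair.
\end{enumerate}
The table gives the image of $p$ in each group, read off from the dynamics, and the vector $\pi$ of
that image.
{\small
\[
\begin{array}{ccc}
\toprule
&\text{image of }p&\text{its vector }\pi\\
\midrule
(1)&(1-b)\,(0,\ p_{00},\ bp_{00},\ p_{10}+p_{01})&(1-b)\,(0,\ (1+b)\pi_0,\ \pi_1,\ b(a+a')\pi_0)\\[2pt]
(2)&(b^2p_{00},\ bp_{10},\ bp_{01},\ p_{11})&(b^2\pi_0,\ b\pi_1,\ \pi_2,\ b\pi_*)\\[2pt]
(3)&(bap_{10}+a'p_{01},\ a'p_{11},\ ap_{11},\ 0)&(\pi_*,\ (a+a')\pi_2,\ 0,\ (1+b)aa'\pi_2)\\[2pt]
(4)&-(0,\ ap_{10},\ a'p_{01}-(1-b)ap_{10},\ (a+a')p_{11})&-(0,\ \pi_*,\ (a+a')\pi_2,\ (a+a')\pi_*-aa'\pi_1)\\
\bottomrule
\end{array}
\]}%
So the vectors $\pi$, indexed by $\omega$, solve a closed linear system of differential equations
whose coefficients are symmetric in $a,a'$. At time $0$, up to a factor not involving $a$ or $a'$,
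\[
\pi=\frac{\big(\alpha^2aa',\ \alpha(a+a'),\ 1,\ \alpha(1+b)aa'\big)}{(1+\alpha a)(1+\alpha a')},
\]
which is also symmetric. The lemma follows from uniqueness of the solution.
\end{proof}

\subsection{Moment Formula}

For $T\subseteq[n]$, put $f_T=\prod_{l\in T}e^{-ta_l}/(1+\alpha a_l)$.

\begin{prop}\label{prop:moment}
If the rates are distinct, then for every $\zeta$,
\begin{equation}\label{eq:moment}
\EE\,(-\zeta;b)_N=\sum_{T\subseteq[n]}\zeta^{|T|}\,b^{\binom{|T|}2}f_T
\prod_{l\in T,\ j\in[n]\setminus T}\frac{a_j-ba_l}{a_j-a_l}.
\end{equation}
\end{prop}

\begin{proof}
Numbering the particles from left to right gives
$(-\zeta;b)_N=\prod_{j\in[n]}(1+\zeta\eta_jb^{N_{j-1}})$, where $N_{-1}=0$ and all variables are
taken at time $t$. Fix $k$. The coefficient of $\zeta^k$ on the left of \eqref{eq:moment} is then
$b^{\binom k2}\sum_{|S|=k}w_S$, where
\[
w_S=b^{-\binom k2}\,\EE\prod_{j\in S}\eta_jb^{N_{j-1}}.
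\]
For $S=[k]$, this is the probability that $[k]$ is full at time $t$. No particle ever enters $[k]$,
so this happens exactly when $[k]$ is full initially and none of its clocks rings. Hence
\begin{equation}\label{eq:start}
w_{[k]}=f_{[k]}.
\end{equation}

Now suppose that $i\in S$ and $i+1\in[n]\setminus S$. For any set $T$, let $T'$ be its image under
the transposition of $i$ and $i+1$. We have $w_S=\EE[h\,\eta_i]$ and
$w_{S'}=\EE[h\,\eta_{i+1}b^{\eta_i}]$, with the same function $h$, which depends on the pair only
through $\eta_i+\eta_{i+1}$. Let $h_1(\omega)$ and $h_2(\omega)$ be its values when this sum is $1$
and $2$. Then
\[
w_S+w_{S'}=\sum_\omega\big(h_1\pi_1+(1+b)h_2\pi_2\big),\qquad
ba\,w_S+a'w_{S'}=\sum_\omega\big(h_1\pi_*+b(a+a')h_2\pi_2\big).
\]
By Lemma~\ref{lem:exchange}, both are symmetric in $a,a'$. Let a bar denote the exchange of $a$ and
$a'$. Eliminating $\bar w_{S'}$ from $w_S+w_{S'}=\bar w_S+\bar w_{S'}$ and
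$ba\,w_S+a'w_{S'}=ba'\bar w_S+a\bar w_{S'}$, we get
\begin{equation}\label{eq:recursion}
w_{S'}=\frac{a_i-ba_{i+1}}{a_i-a_{i+1}}\,\bar w_S-\frac{(1-b)a_i}{a_i-a_{i+1}}\,w_S .
\end{equation}

Every $k$-element set is reached from $[k]$ by such steps $S\to S'$. Write $\|S\|$ for the sum of
the elements of $S$. Induction from \eqref{eq:start} gives
\begin{equation}\label{eq:triangular}
w_S=f_S\prod_{l\in S,\ j\notin S,\ j<l}\frac{a_j-ba_l}{a_j-a_l}
+\sum_{|T|=k,\ \|T\|<\|S\|}M_{S,T}\,f_T,
\end{equation}
where the $M_{S,T}$ are rational functions of the rates that do not depend on $t$. Indeed,
$\bar f_T=f_{T'}$ and $\|T'\|\le\|T\|+1$, while $\|S'\|=\|S\|+1$. So the leading term of $w_{S'}$
comes only from that of $\bar w_S$, and \eqref{eq:recursion} supplies the one new factor, with
$(j,l)=(i,i+1)$.

Summing \eqref{eq:triangular} over $S$ gives $\sum_{|S|=k}w_S=\sum_{|T|=k}M_Tf_T$. The set
$T=\{n-k,\dots,n-1\}$ is the unique maximizer of $\|T\|$, so it receives a contribution only from
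$S=T$. For this set,
\begin{equation}\label{eq:coefficient}
M_T=\prod_{l\in T,\ j\in[n]\setminus T}\frac{a_j-ba_l}{a_j-a_l}.
\end{equation}
The sum $\sum_{|S|=k}w_S$ is the expectation of a function of $N$. By Lemma~\ref{lem:exchange} it
is therefore symmetric in all the rates. For generic rates the $f_T$ are linearly independent
functions of $t$. Thus permuting the rates permutes the $M_T$ accordingly, and
\eqref{eq:coefficient} holds for every $T$.
\end{proof}

\subsection{Fredholm Determinant Formula}\label{sec:fredholm}

Put
\[
\theta=\frac t{1-b},\qquad Q(u)=(\alpha u;b)_\infty,\qquad
W(u)=e^{-\theta u}Q(u)\prod_{j\in[n]}(a_j+u).
\]
The entire function $Q$ has simple zeros at $\alpha^{-1}b^{-j}$, $j\ge0$, and no others. If
$\alpha=0$, then $Q=1$. Let $\gamma$ be a positively oriented simple contour that encloses $0$ and
all the points $-a_j$, and leaves the zeros of $Q$ outside. For integers $y,k\ge1$ define
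\begin{equation}\label{eq:AB}
A_k=\frac1{2\pi\ii}\oint W(u)u^{k-y}\,\frac{du}u,\qquad
B_k=\frac1{2\pi\ii}\oint_\gamma\frac{1}{W(v)v^{k-y}}\,\frac{dv}v,
\end{equation}
where $u$ runs over any circle centered at $0$. Note that $A_k=0$ for $k>y$. Set
\[
D(y)=\det\Big(\delta_{ij}-\sum_{r\ge0}A_{i+r}B_{j+r}\Big)_{i,j=1}^y .
\]

\begin{prop}\label{prop:compare}
Let $L\ge1$ and $y>2L$ be integers, and let $\delta=b^L/(1-b)$. Then
\[
D(y+2L)-2\delta\ \le\ \PP(N\ge y)\ \le\ D(y-2L)+2\delta .
\]
\end{prop}

\begin{proof}
All three quantities are continuous in the rates, so we may assume that the rates are distinct.

\emph{Step 1: a random set.} Let $\Psi(z)=e^{\theta z}Q(-z)=\sum_l\psi_lz^l$, with $\psi_l=0$ for
$l<0$. Define matrices $V=(a_i^l)$ and $U=(\psi_{l-j})$, where $i,j\in[n]$ and $l\in\ZZ_{\ge0}$.
Then $VU=(a_i^j\Psi(a_i))$ has determinant $\prod_{i<j}(a_j-a_i)\prod_i\Psi(a_i)\ne0$. Regard a
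bounded function $g$ on $\ZZ_{\ge0}$ as a diagonal matrix. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\frac{\det(VgU)}{\det(VU)}=\sum_{X\subset\ZZ_{\ge0},\,|X|=n}\mu(X)\prod_{l\in X}g(l),\qquad
\mu(X)=\frac{\det V_X\,\det U_X}{\det(VU)},
\end{equation}
where the subscript restricts the index $l$ to $X$. The sum converges absolutely because $\Psi$ is
entire.

The weights $\mu(X)$ are nonnegative. Indeed, $\det V_X/\prod_{i<j}(a_j-a_i)$ is a Schur polynomial
in positive variables. Also, $\Psi$ is a locally uniform limit of finite products of factors
$1+\beta z$ with $\beta\ge0$. Its Toeplitz matrix is therefore a limit of products of nonnegative
bidiagonal matrices, and all its minors are nonnegative. Taking $g=1$ shows that $\mu$ is a
probability measure (it is a Schur measure). Let $X$ have law $\mu$, and let
$Y=\min(\ZZ_{\ge0}\setminus X)$.

\emph{Step 2: $N$ is close to $Y$.} Take $g(l)=1+\zeta b^l$ with $\zeta>0$. Then
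\[
(VgU)_{ij}=a_i^j\Psi(a_i)+\zeta(ba_i)^j\Psi(ba_i),\qquad
\frac{\Psi(ba_i)}{\Psi(a_i)}=\frac{e^{-ta_i}}{1+\alpha a_i}.
\]
Expand $\det(VgU)$ by linearity in the rows, and let $T$ be the set of rows in which the second
summand is chosen. Each term is a multiple of a Vandermonde determinant, and after division by
$\det(VU)$ we obtain exactly the right side of \eqref{eq:moment}. Dividing \eqref{eq:moment} and
\eqref{eq:CB} by $(-\zeta;b)_\infty$ now gives Borodin's identity for our model:
\begin{equation}\label{eq:match}
\EE\prod_{l\ge N}\frac1{1+\zeta b^l}=\EE\prod_{l\in\ZZ_{\ge0}\setminus X}\frac1{1+\zeta b^l}.
\end{equation}
For any nonempty $J\subseteq\ZZ_{\ge0}$ and any integer $x$,
\[
\mathbf 1(\min J\ge x+L)-\delta\ \le\ \prod_{l\in J}\frac1{1+b^{l-x}}\ \le\
\mathbf 1(\min J\ge x-L)+\delta .
\]
For the lower bound use $\prod(1+z_l)^{-1}\ge1-\sum z_l$, and for the upper bound keep only the
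factor $l=\min J$. Apply these bounds to the two sides of \eqref{eq:match} with $\zeta=b^{-x}$,
first for $x=y+L$ and then for $x=y-L$. This gives
\[
\PP(Y\ge y+2L)-2\delta\le\PP(N\ge y)\le\PP(Y\ge y-2L)+2\delta .
\]

\emph{Step 3: $\PP(Y\ge y)=D(y)$ for every $y\ge1$.} Let $K=U(VU)^{-1}V$. Take
$g=1+\lambda\mathbf 1_{[y]}$ in \eqref{eq:CB}. By the identity $\det(I+MM')=\det(I+M'M)$, the left
side equals $\det(\delta_{kl}+\lambda K_{kl})_{k,l\in[y]}$. Comparing coefficients of $\lambda^y$,
\[
\PP(Y\ge y)=\PP([y]\subseteq X)=\det\big((-1)^{k+l}K_{kl}\big)_{k,l\in[y]},
\]
since the signs do not change the determinant.

By the definition of $K$, we have $\sum_kK_{kl}z^k=\Psi(z)P_l(z)$ for a polynomial $P_l$ of degree
less than $n$. Since $VK=V$, it satisfies $\Psi(a_i)P_l(a_i)=a_i^l$. Putting $z=-u$, we find
\[
\sum_{k\ge0}\big(\delta_{kl}-(-1)^{k+l}K_{kl}\big)u^k
=W(u)\left[\frac{u^l}{W(u)}-\frac{(-1)^lP_l(-u)}{\prod_j(a_j+u)}\right].
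\]
The poles at the points $-a_j$ cancel in the bracket, so the bracket is analytic inside $\gamma$.
Compute its $r$-th Taylor coefficient by Cauchy's formula on $\gamma$. The second term contributes
nothing, because its integrand is rational, is $O(u^{-2})$ at infinity and has all its poles inside
$\gamma$. The coefficient is therefore $B_{y-l+r}$. The coefficient of $u^{k-r}$ in $W$ is
$A_{y-k+r}$. Hence
\[
(-1)^{k+l}K_{kl}=\delta_{kl}-\sum_{r\ge0}A_{y-k+r}B_{y-l+r}\qquad(k,l\in[y]),
\]
and it remains to set $i=y-k$ and $j=y-l$.
\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

From now on all rates equal $1$. Recall $m$, $\eps$, $\kappa$ and $F$ from \eqref{eq:unified}. Both
theorems follow from one limit.

\begin{prop}\label{prop:limit}
Let the integers $n$ and $y$ depend on $t$ in such a way that
\[
n=\nu t+O(\eps^{-1}),\qquad y=mt+\kappa(n-\nu t)-(s+o(1))\eps^{-1}.
\]
Then $D(y)\to F(s)$ as $t\to\infty$.
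\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:positions}]
The event in Theorem~\ref{thm:main} is $\{N_{n-1}(t)\ge y\}$ with $n=\lfloor\nu t\rfloor+1$ and
$y=\lceil mt-s/\eps\rceil$. The event in Theorem~\ref{thm:positions} has the same form, with
$n=\lfloor\nu t+s/(\kappa\eps)\rfloor+1$ and $y=\lfloor mt\rfloor$. In both cases
Proposition~\ref{prop:limit} gives $D(y\pm2L)\to F(s)$ for each fixed $L$. Let $t\to\infty$ and then
$L\to\infty$ in Proposition~\ref{prop:compare}.
\end{proof}

The rest of this section proves Proposition~\ref{prop:limit}. We begin with the part common to the
three cases. Throughout, $t$ is large, and $C,c>0$ are constants independent of $t$ and $k$. Write
$W(u)u^{-y}=H(u)Q(u)$, where
\[
H(u)=e^{-\theta u}(1+u)^nu^{-y},\qquad\text{and let}\qquad
\Lambda(u)=-\frac u{1-b}+\nu\log(1+u)-m\log u .
\]
Define $u_0=\kappa/(1-\kappa)$, and define $u_1$ by $(1+u_0)(1+u_1)=\nu(1-b)$. The three cases
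become
\[
\text{(a) }\ u_0=u_1<\alpha^{-1},\qquad\text{(b) }\ u_0=u_1=\alpha^{-1},\qquad
\text{(c) }\ u_0=\alpha^{-1}<u_1 .
\]
In each case $m(1-b)=u_0u_1$, and consequently
\begin{equation}\label{eq:derivative}
u\Lambda'(u)=-\frac{(u-u_0)(u-u_1)}{(1-b)(1+u)} .
\end{equation}
The constants of Theorem~\ref{thm:main} are
\[
\sigma_\nu^3=\frac{u_0^2}{(1-b)(1+u_0)}\ \text{ in (a) and (b)},\qquad
\tilde\sigma_\nu^2=\frac{u_0(u_1-u_0)}{(1-b)(1+u_0)}\ \text{ in (c)}.
\]
So $\frac{d}{dw}\Lambda(u_0e^w)$ equals $-\sigma_\nu^3w^2+O(w^3)$ in (a) and (b), and
$\tilde\sigma_\nu^2w+O(w^2)$ in (c). For bounded $z$, the increment of
$\log H-t\Lambda$ from $u_0$ to $u_0e^{\eps z}$ is
$\big(\kappa(n-\nu t)-(y-mt)\big)\eps z+O(\eps)=sz+o(1)$. Therefore, locally uniformly in $z$,
\begin{equation}\label{eq:local}
\frac{H(u_0e^{\eps z})}{H(u_0)}\longrightarrow
\begin{cases}e^{sz-z^3/3}&\text{in (a) and (b)},\\ e^{sz+z^2/2}&\text{in (c)}.\end{cases}
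\end{equation}
Away from $u_0$ we need only the following estimates.

\begin{lemma}\label{lem:circles}
Let $R>0$. Then
\begin{align}
|H(u)|&\le H(R)\exp\Big[-\Big(\frac n{(1+R)^2}-\theta\Big)(R-\re u)\Big]
&&\text{if }|u|=R,\label{eq:circle1}\\
|H(v)|^{-1}&\le H(R)^{-1}\exp\Big[-\Big(\theta-\frac y{R^2}\Big)(R-\re v)\Big]
&&\text{if }|1+v|=1+R.\label{eq:circle2}
\end{align}
On the second circle, $|v|\ge R$.
\end{lemma}

\begin{proof}
On the first circle $|1+u|^2=(1+R)^2-2(R-\re u)$. On the second, $|v|^2=R^2+2(R-\re v)\ge R^2$.
Apply $1+x\le e^x$ to $|1+u|^2/(1+R)^2$ and to $|v|^2/R^2$.
\end{proof}

Put $q=Q(u_0)$ in case (a). In cases (b) and (c), where $u_0$ is a zero of $Q$, put
$q=\eps u_0Q'(u_0)$. We normalize \eqref{eq:AB} as
\begin{equation}\label{eq:hats}
\hat A_k=\frac1{2\pi\ii\eps}\oint\frac{H(u)}{H(u_0)}\frac{Q(u)}q\Big(\frac u{u_0}\Big)^k\frac{du}u,\quad
\hat B_k=\frac1{2\pi\ii\eps}\oint_\gamma\frac{H(u_0)}{H(v)}\frac q{Q(v)}\Big(\frac{u_0}v\Big)^k\frac{dv}v,
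\end{equation}
so that $A_{i+r}B_{j+r}=u_0^{i-j}\eps^2\hat A_{i+r}\hat B_{j+r}$. The factor $u_0^{i-j}$ does not
affect $D(y)$. We shall find functions $\mathcal A$ and $\mathcal B$ such that
\begin{align}
|\hat A_k|&\le Ce^{-\eps k}\ \text{ for all }k\ge1,&
\hat A_k&\to\mathcal A(s+\xi)\ \text{ whenever }\eps k\to\xi>0,\label{eq:goalA}\\
|\hat B_k|&\le C\ \text{ for all }k\ge1,&
\hat B_k&\to\mathcal B(s+\xi)\ \text{ whenever }\eps k\to\xi>0.\label{eq:goalB}
\end{align}
By Lemma~\ref{lem:fredholm}, these imply
\begin{equation}\label{eq:limitkernel}
D(y)\to\det(I-\mathcal K)_{(s,\infty)},\qquad
\mathcal K(\xi,\xi')=\int_0^\infty\mathcal A(\xi+r)\mathcal B(\xi'+r)\,dr .
\end{equation}
The limits will be identified by the classical formulas, with lines oriented upwards,
\[
\Ai(x)=\int_{-1+\ii\RR}e^{xz-z^3/3}\frac{dz}{2\pi\ii}=\int_{1+\ii\RR}e^{z^3/3-xz}\frac{dz}{2\pi\ii},
\qquad\varphi(x)=\int_{-1+\ii\RR}e^{xz+z^2/2}\frac{dz}{2\pi\ii}.
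\]

\begin{lemma}\label{lem:A}
Condition \eqref{eq:goalA} holds with $\mathcal A=\Ai$ in case (a), $\mathcal A=\Ai'$ in case (b),
and $\mathcal A=\varphi'$ in case (c).
\end{lemma}

\begin{proof}
Take $u=u_0e^{\eps z}$ with $z=-1+\ii\tau$ and $|\tau|\le\pi/\eps$. This is the circle of radius
$R=u_0e^{-\eps}$. We have
\[
\frac n{(1+R)^2}-\theta=\theta\left[\frac{(1+u_0)(1+u_1)}{(1+R)^2}-1\right]+O(\eps^{-1})\ge c\eps^{-2}.
\]
Indeed, in (a) and (b) the bracket is at least $c\eps$ and $\theta\ge c\eps^{-3}$, while in (c) the
bracket is at least $c$ and $\theta\ge c\eps^{-2}$. Also $R-\re u\ge c\eps^2\tau^2$. By
\eqref{eq:circle1}, and \eqref{eq:local} at $z=-1$, we get $|H(u)/H(u_0)|\le Ce^{-c\tau^2}$.

Next, $(u/u_0)^k=e^{\eps kz}$ has modulus $e^{-\eps k}$. Finally, $|Q(u)/q|\le C(1+|\tau|)$, and
$Q(u)/q$ tends to $1$ in (a) and to $z$ in (b) and (c). Since $du/(\eps u)=dz$, the bound in
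\eqref{eq:goalA} follows. The limit follows from \eqref{eq:local} by dominated convergence.
\end{proof}

\subsection{Case \texorpdfstring{$\rho>\rho_\nu$}{(a)}, Tracy--Widom Fluctuations}\label{sec:a}

Let $R=u_0e^\eps$, and let $\Gamma$ be the circle $v=-1+(1+R)e^{\ii\eps\kappa\tau}$,
$|\tau|\le\pi/(\eps\kappa)$. For fixed $\tau$ we have $\eps^{-1}\log(v/u_0)\to z:=1+\ii\tau$. Moreover,
$dv/(\eps v)=\ii\kappa(1+v)v^{-1}d\tau$, where $\kappa(1+v)v^{-1}$ is bounded and tends to $1$.
Since $mt=\theta u_0^2$,
\[
\theta-\frac y{R^2}=\theta(1-e^{-2\eps})+O(\eps^{-1})\ge c\eps^{-2},\qquad
R-\re v\ge c\eps^2\tau^2 .
\]
By Lemma~\ref{lem:circles}, and \eqref{eq:local} at $z=1$,
\begin{equation}\label{eq:onGamma}
|H(u_0)/H(v)|\le Ce^{-c\tau^2}\quad\text{and}\quad|u_0/v|\le1\qquad\text{on }\Gamma .
\end{equation}
So far we have used only $u_0=u_1$, so all of this holds in case (b) as well.

In case (a), $\Gamma$ lies in a fixed closed disc that contains no zero of $Q$. We may therefore
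take $\gamma=\Gamma$ in \eqref{eq:hats}, and $q/Q(v)$ is bounded and tends to $1$. Dominated
convergence gives \eqref{eq:goalB} with $\mathcal B=\Ai$. Thus $\mathcal K=K_{\Ai}$ in
\eqref{eq:limitkernel}, and $D(y)\to F_{GUE}(s)$ by \eqref{eq:GUE}.

\subsection{Case \texorpdfstring{$\rho=\rho_\nu$, $F_{GOE}^2$}{(b), Critical} Fluctuations}

Now $\Gamma$ encloses exactly one zero of $Q$, namely $u_0$. Its residue contributes
$q/(\eps u_0Q'(u_0))=1$ to the second expression in \eqref{eq:hats}. Hence $\hat B_k$ equals that
expression taken over $\Gamma$, minus $1$.

The function $Q(v)/(v-u_0)$ has no zero in a fixed closed disc containing $\Gamma$, and
$|v-u_0|\ge R-u_0\ge\eps u_0$ on $\Gamma$. So $q/Q(v)$ is again bounded, and it now tends to $1/z$.
By \eqref{eq:onGamma} and dominated convergence, \eqref{eq:goalB} holds with
\[
\mathcal B(x)=\int_{1+\ii\RR}e^{z^3/3-xz}\frac{dz}{2\pi\ii z}-1=\int_x^\infty\Ai-1 .
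\]
Since $\mathcal A=\Ai'$, integration by parts gives
$\mathcal K(\xi,\xi')=-\Ai(\xi)\mathcal B(\xi')+K_{\Ai}(\xi,\xi')=K_1(\xi,\xi')$. Thus
$D(y)\to F_{GOE}^2(s)$ by \eqref{eq:GOE}.

\subsection{Case \texorpdfstring{$\rho<\rho_\nu$}{(c)}, Gaussian Fluctuations}

Fix $R\in(\sqrt{u_0u_1},u_1)$ with $Q(R)\ne0$, and enlarge $\gamma$ to the circle $|1+v|=1+R$. As
in case (b), crossing the pole at $u_0$ contributes $-1$ to $\hat B_k$. We claim that everything
else is exponentially small, uniformly in $k$.

By \eqref{eq:derivative}, $\Lambda$ is strictly increasing on $[u_0,u_1]$. So for each fixed
$v\in(u_0,R]$,
\[
H(u_0)/H(v)=\exp\big[-t(\Lambda(v)-\Lambda(u_0))+O(t^{1/2})\big]\le e^{-ct}.
\]
Together with $u_0/v\le1$, this bounds the residues at the finitely many other zeros of $Q$ that we
cross. On the circle, $Q$ does not vanish and $|u_0/v|\le1$. Moreover
$\theta-y/R^2=\theta(1-u_0u_1/R^2)+O(t^{1/2})\ge0$, so \eqref{eq:circle2} gives
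$|H(u_0)/H(v)|\le H(u_0)/H(R)\le e^{-ct}$. This proves the claim.

Hence \eqref{eq:goalB} holds with $\mathcal B=-1$. Since $\mathcal A=\varphi'$, the kernel
$\mathcal K(\xi,\xi')=\varphi(\xi)$ has rank one, and
\[
D(y)\to1-\int_s^\infty\varphi(\xi)\,d\xi=\Phi(s).
\]
This finishes the proof of Proposition~\ref{prop:limit}.\qed

\appendix
\section{Fredholm Determinant}\label{app}

For a kernel on $(s,\infty)$ with $|\mathcal K(\xi,\xi')|\le Ce^{-\xi}$, we set
\begin{equation}\label{eq:series}
\det(I-\mathcal K)_{(s,\infty)}=\sum_{p\ge0}\frac{(-1)^p}{p!}\int_{(s,\infty)^p}
\det\big(\mathcal K(\xi_i,\xi_j)\big)_{i,j=1}^p\,d\xi_1\cdots d\xi_p .
\end{equation}
By Hadamard's inequality, the $p$-th integrand is at most $C^pp^{p/2}e^{-\xi_1-\dots-\xi_p}$ in
modulus. So the series converges. By dominated convergence, it is continuous under pointwise
convergence of kernels that obey the bound with a common $C$.

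\begin{lemma}\label{lem:fredholm}
Conditions \eqref{eq:goalA} and \eqref{eq:goalB} imply \eqref{eq:limitkernel}.
\end{lemma}

\begin{proof}
For $\xi,\xi'>0$, let $i=\lceil\xi/\eps\rceil$ and $j=\lceil\xi'/\eps\rceil$, and define
\[
\mathcal K_t(s+\xi,s+\xi')=\eps\sum_{r\ge0}\hat A_{i+r}\hat B_{j+r}
=\int_0^\infty\hat A_{i+\lfloor r/\eps\rfloor}\,\hat B_{j+\lfloor r/\eps\rfloor}\,dr .
\]
This step function vanishes when $i>y$. Expanding $D(y)$ in principal minors therefore gives
$D(y)=\det(I-\mathcal K_t)_{(s,\infty)}$. The last integrand is at most $Ce^{-\xi-r}$ in modulus,
and it converges to $\mathcal A(s+\xi+r)\mathcal B(s+\xi'+r)$. Hence the kernels $\mathcal K_t$ obey
a common bound of the required form and converge pointwise to $\mathcal K$.
\end{proof}

\end{document}
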